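\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem,hyperref}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}

\title{Lower Bounds for Partitioning and Covering Graphs by Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biclique Partition asks whether the edges of a bipartite graph can be
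partitioned into at most $k$ bicliques, or equivalently whether a $0/1$
matrix has binary rank at most $k$. Chandran, Issac, and Karrenbauer
(IPEC 2016) solved it in $2^{O(k^2)}n^{O(1)}$ time. Their work left open
whether the exponent can be lowered and whether the problem has a polynomial
kernel. We give conditional negative answers to both questions. There is no
$2^{o(k^2)}n^{O(1)}$-time algorithm under the $\kappa\times\kappa$ Clique
Hypothesis, no $2^{O(k^{2-\varepsilon})}n^{O(1)}$-time algorithm under the
Satisfiability Hypothesis (SH), and no $2^{O(k)}n^{O(1)}$-time algorithm
unless $\FPT=\Wone$. There is no polynomial kernel unless $\collapse$. None of
these bounds assumes the Exponential Time Hypothesis. The proof adapts the
low-rank equality gadget of Liu and Meng (2026) so that $O(k)$ bicliques store
a $k\times k$ table of bits, from which arbitrarily many tests can read. The
reduction is parsimonious. Combined with a routing network, the method also
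shows that, under SH, Biclique Partition, Biclique Cover, and Edge Clique Cover
have no $2^{O(n^{2-\varepsilon})}$-time algorithms on $n$-vertex graphs. Thus
the elementary $2^{O(n^2)}$-time algorithms for these three problems are
essentially optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Decomposing a graph into complete bipartite subgraphs is a basic problem of
graph theory, communication complexity, and matrix factorization. It has two
versions, according to whether the pieces may share edges. Known algorithms
separate them sharply. A partition into $k$ pieces can be found by guessing
about $k^2$ bits, whereas the known algorithms for covers are doubly
exponential in $k$.

This paper asks whether the $k^2$ guessed bits are needed. We show that a
partition into $O(k)$ bicliques can be forced to hold $k^2$ independent bits
and to check a large system of constraints on them. We first recall the
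problems and the known algorithms, and then describe the resulting lower
bounds.

\subsection{Biclique partitions and the binary rank}

A \emph{biclique} is a complete bipartite subgraph. The study of edge
partitions into bicliques goes back to Graham and Pollak~\cite{GP}. If a
bipartite graph has biadjacency matrix $M$, then a partition of its edges into
at most $k$ bicliques corresponds to a factorization
\[
  M=UV
\]
over the integers, where $U$ and $V$ are $0/1$ matrices of inner dimension
$k$. The least such $k$ is the \emph{binary rank} of $M$. Its logarithm is the
unambiguous nondeterministic communication complexity of $M$; see~\cite{Yan}.
If bicliques may overlap, one obtains Biclique Cover and the \emph{Boolean
rank}. Edge Clique Cover is the analogous problem of covering the edges of an
arbitrary graph by cliques.

The two covering problems are NP-complete~\cite{Orlin}, and Jiang and
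Ravikumar~\cite{JR} proved the same for Biclique Partition under the name
Normal Set Basis. Binary factorizations are also used in data analysis, where
one minimizes $\|M-UV\|_F$. Kumar, Panigrahy, Rahimi, and Woodruff~\cite{KPRW}
approximate this minimum within a constant factor in time $2^{O(k^2\log k)}$
times a polynomial.

\subsection{Algorithms and earlier lower bounds}

Fleischner, Mujuni, Paulusma, and Szeider~\cite{FMPS} gave kernels of size
exponential in $k$ for Biclique Partition and Biclique Cover. Chandran, Issac,
and Karrenbauer~\cite{CIK} then solved Biclique Partition on bipartite graphs
in time
\begin{equation}
  2^{2k^2+k\log k+k}\,n^{O(1)}
  \label{eq:upper}
\end{equation}
by guessing a basis for the rows of $U$. For Biclique Cover they gave a
reduction from 3-SAT with logarithmic $k$, following the result of Cygan,
Pilipczuk, and Pilipczuk~\cite{CPP} for Edge Clique Cover. This explains the
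doubly exponential running time and the exponential kernel for covers.

No such explanation was available for partitions. In the reduction
of~\cite{JR}, the parameter is linear in the size of the source instance, so it
gives no evidence against a $2^{O(k)}n^{O(1)}$-time algorithm. To our
knowledge, no stronger bound was known, and neither was a superpolynomial
lower bound on kernel size.

There is a similar gap in terms of the number $n$ of vertices. Dynamic
programming over sets of edges solves all three problems in $2^{O(n^2)}$ time.
The reductions above use at least one vertex per source variable and do not
exclude $2^{O(n)}$ time. Lower bounds with exponent near $n^2$ are uncommon
for graph problems. Kowalik and Soca\l a~\cite{KS} proved one for List Edge
Coloring.

Bounds of this kind were traditionally stated under the Exponential Time
Hypothesis (ETH). Subexponential algorithms for 3-SAT were announced in
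October 2026~\cite{OAI}; see~\cite{MIT,Molter} for the consequences. We
therefore use weaker hypotheses that those algorithms are not known to refute.
They are stated in Section~\ref{sec:hypotheses}.

\subsection{Our results}

\begin{theorem}[Main theorem, informal]
Let $\varepsilon\in(0,1)$. Biclique Partition on bipartite graphs has
\begin{enumerate}[label=\textup{(\roman*)}]
\item no $2^{o(k^2)}n^{O(1)}$-time algorithm under the $\kappa\times\kappa$
  Clique Hypothesis;
\item no $2^{O(k^{2-\varepsilon})}n^{O(1)}$-time algorithm under SH;
\item no $2^{O(k)}n^{O(1)}$-time algorithm unless $\FPT=\Wone$; and
\item no polynomial kernel unless $\collapse$.
\end{enumerate}
Under SH, none of Biclique Partition, Biclique Cover, and Edge Clique Cover can
be solved in time $2^{O(n^{2-\varepsilon})}$.
\end{theorem}

\paragraph{Biclique Partition (Section~\ref{sec:partition}).}
Part (i) matches \eqref{eq:upper} up to a constant factor in the exponent. All
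four parts hold even if one side of the graph has at most $2k$ vertices. Parts
(i)--(iii) also apply to approximating binary matrix factorization within any
factor.

\paragraph{Dependence on the number of vertices (Section~\ref{sec:vertices}).}
We turn a 3-CNF formula with $s$ clauses into an equivalent instance of each of
the three problems on $O(\sqrt s\log s)$ vertices. Under SH, the exponent $n^2$
is therefore optimal up to a factor $n^{o(1)}$.

\paragraph{Target equal to the rank (Appendix~\ref{app:kernel}).}
The real rank is a lower bound on the binary rank. When $k$ equals the real
rank, we give a kernel with $O(k^2)$ rows and columns. So part (iv) depends on
allowing $k$ to exceed the real rank.

\subsection{Proof ideas and organization}

The starting point is the equality checker of Liu and Meng~\cite{LM}, who used
it for Dominating Set parameterized by rank-width, building on Bergougnoux,
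Korhonen, and Nederlof~\cite{BKN}. They arrange $k^2$ variables in a
$k\times k$ matrix. In the standard-basis form of their checker, the adjacency
between the value $x$ of row $a$ and a checker $(j,p)$ is $x_j+p_a$ over $\F$.
One summand is selected by a column index and the other by a row index. Hence
the interface has rank $2k$, although it tests the equality of $k^2$ bits.

We use the same two-term decomposition to count how often a cell is covered.
Take $q$ columns, and give every row $D$ an address $a(D)\in[p]$. For each
address $a$, one rectangle must use exactly the rows with that address, and it
chooses its columns by a word $X_a\in\{0,1\}^q$. For each column $j$, one
rectangle must use exactly that column, and it chooses its rows by bits
$y_{D,j}$. The cell $(D,j)$ is covered exactly once if and only if
\begin{equation}
  X_{a(D),j}+y_{D,j}=1 .
  \label{eq:idea}
\end{equation}
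Thus $p+q$ rectangles store $pq$ bits, and every row receives the complement of
the word at its address.

Two further steps turn this into a reduction. First, we prescribe one side of
each rectangle while leaving the other side free. For this we use a
$4\times4$ cyclic block, which Shitov~\cite{Shitov} used to simulate a variable
entry in nonnegative factorizations. In our version one block gives an
independent choice to every row. Second, every row evaluates a circuit on the
words it has read. All rows share the rectangles that represent the gates, so
the number of tests does not affect the parameter.

Section~\ref{sec:prelim} introduces the hypotheses and the source problem.
Section~\ref{sec:partition} proves the bounds in terms of $k$, and
Section~\ref{sec:vertices} those in terms of $n$. Section~\ref{sec:conclusion}
lists the remaining questions.

\section{Preliminaries}
\label{sec:prelim}

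\subsection{Basic notation and problems}

We write $[t]=\{1,\dots,t\}$, and logarithms are binary. A bipartite graph is
identified with its biadjacency matrix $M$, so $n$ is the number of rows plus
the number of columns. A \emph{rectangle} of $M$ is a product of a nonempty set
of rows and a nonempty set of columns in which every entry is $1$. A
\emph{cover} of $M$ is a set of rectangles that contain all $1$-entries. It is
a \emph{partition} if the rectangles are pairwise disjoint. Let $\bc(M)$ and
$\bp(M)$ be the minimum sizes of a cover and of a partition. Biclique Cover
asks whether $\bc(M)\le k$, and Biclique Partition asks whether $\bp(M)\le k$.

A \emph{polynomial compression} is a polynomial-time reduction to some language
whose output length is polynomial in the parameter. Every polynomial kernel is
a polynomial compression.

\subsection{Hypotheses}
\label{sec:hypotheses}

In Multicolored Clique, the vertices of a graph are divided into $K$ classes,
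and we ask for a clique with one vertex in each class. This problem is
$\Wone$-hard with parameter $K$~\cite{FHRV}.

The \emph{$\kappa\times\kappa$ Clique Hypothesis} states that Multicolored
Clique with $\kappa$ classes of size $\kappa$ has no deterministic
$2^{o(\kappa\log\kappa)}$-time algorithm. Lokshtanov, Marx, and
Saurabh~\cite{LMS} derived this statement from ETH, and Szeider~\cite{Szeider}
proposed it as a hypothesis in its own right.

The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} states
that for no $\varepsilon>0$ can CNF-SAT on inputs of bit length $L$ be solved
deterministically in time $O(2^{L^{1-\varepsilon}})$; see also~\cite{MIT}. Such
an input is equisatisfiable with a 3-CNF formula with $O(L)$ clauses. Hence SH
excludes $2^{O(s^{1-\varepsilon})}$ time for 3-SAT with $s$ clauses.

Finally, CNF-SAT parameterized by the number of variables has no polynomial
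compression unless $\collapse$~\cite{FS,DvM}.

\subsection{The source problem}

A \emph{circuit} is a simple acyclic digraph of gates with one designated
output gate. Each gate other than an input has one or two predecessors and
computes an arbitrary Boolean function of their values. Arcs are called
\emph{wires}. The \emph{size} is the number of gates, inputs included.

A \emph{read system} consists of positive integers $p,q,d$, a circuit $\Gamma$
of size $g$, and $m$ tests. The inputs of $\Gamma$ are the \emph{data inputs}
$(h,j)\in[d]\times[q]$ and any number of \emph{program inputs}. In particular,
$g\ge dq$. A \emph{test} is a tuple $D=(a_1,\dots,a_d;\pi)$, where
$a_h\in[p]$ is its \emph{address at port $h$} and $\pi$ assigns bits to the
program inputs. A \emph{solution} is a matrix $X\in\{0,1\}^{p\times q}$ whose
rows $X_1,\dots,X_p$, called \emph{words}, satisfy
\[
  \Gamma(X_{a_1},\dots,X_{a_d};\pi)=1
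\]
for every test.

\begin{lemma}[Formulas as read systems]
\label{lem:cnf}
Let $\varphi$ be a CNF formula whose variables are the entries of a $p\times q$
matrix, and suppose that every clause involves at most $d$ rows. In polynomial
time one can construct a read system with $g=O(dq)$ and one test per clause
whose solutions are the satisfying assignments of $\varphi$.
\end{lemma}

\begin{proof}
Give every data input two program bits, which switch on its positive and its
negative literal. The circuit outputs the disjunction of the literals that are
switched on. The test for a clause addresses the rows involved in the clause
and switches on exactly its literals. An unused port has address $1$ and no
literal switched on.
\end{proof}

Our constructions store a separate matrix for each port. A \emph{bank solution}
is a tuple $(X^1,\dots,X^d)$ of $p\times q$ binary matrices such that
$\Gamma(X^1_{a_1},\dots,X^d_{a_d};\pi)=1$ for every test.

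\begin{lemma}[Separating the ports]
\label{lem:banks}
Every read system can be transformed in polynomial time into one with the same
$p,q,d$, circuit size $O(g)$, and $m+p$ tests, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every address occurs at every port in some test, and the output gate is
  not an input;
\item the bank solutions of the new system are exactly the tuples
  $(X,\dots,X)$, where $X$ is a solution of the original system.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a subcircuit of size $O(dq)$ that accepts when all $d$ data words are
equal. A new program bit selects whether the output is that of $\Gamma$ or that
of the subcircuit. The original tests select $\Gamma$. For each $a\in[p]$, add
a test that has address $a$ at all ports and selects the subcircuit. The new
tests hold exactly when $X^1=\dots=X^d$.
\end{proof}

\section{The Biclique Partition lower bound}
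\label{sec:partition}

This section proves the following two theorems. The first is derived from the
second, which is unconditional.

\begin{theorem}[Biclique Partition]
\label{thm:main}
Consider Biclique Partition on matrices with at most $2k$ columns.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A $2^{o(k^2)}n^{O(1)}$-time algorithm refutes the $\kappa\times\kappa$
  Clique Hypothesis.
\item A $2^{O(k^{2-\varepsilon})}n^{O(1)}$-time algorithm, for any
  $\varepsilon\in(0,1)$, refutes SH.
\item A $2^{O(k)}n^{O(1)}$-time algorithm implies $\FPT=\Wone$.
\item A polynomial compression with parameter $k$ implies $\collapse$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Parsimonious reduction]
\label{thm:reduction}
Given a read system, one can construct in time polynomial in $m+dp+g$ an
integer $k=O(dp+g)$ and a $0/1$ matrix $M$ with $m+p+k$ rows and at most $2k$
columns. They satisfy $\bp(M)\ge k$, and the partitions of $M$ into $k$
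rectangles are in bijection with the solutions of the system.
\end{theorem}

\subsection{Templates and tilings}

Let $R$ and $C$ be finite sets, and let $\mathcal T$ be a finite set of
\emph{templates}. Each template $\tau$ has sets $R_\tau\subseteq R$ and
$C_\tau\subseteq C$, and is of one of two kinds.
\begin{itemize}
\item A \emph{horizontal} template has $C_\tau\ne\varnothing$. It chooses any
  $S_\tau\subseteq R_\tau$ and covers $S_\tau\times C_\tau$.
\item A \emph{vertical} template has $R_\tau\ne\varnothing$. It chooses any
  $S_\tau\subseteq C_\tau$ and covers $R_\tau\times S_\tau$.
\end{itemize}
The chosen set may be empty. A \emph{tiling} is a family of choices
$(S_\tau)_{\tau\in\mathcal T}$ that covers every cell of $R\times C$ exactly
once.

We encode the tilings by a matrix $M_{\mathcal T}$. Start with the all-ones
matrix on $R\times C$. For each template $\tau$, add a \emph{gadget} consisting
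of four rows $r_i$ and four columns $c_i$, with $i\in\mathbb Z_4$. For
horizontal $\tau$ the entries are
\begin{equation}
\begin{array}{c|cccc|cc}
 & c_0&c_1&c_2&c_3& C_\tau & C\setminus C_\tau\\ \hline
r_0&1&1&0&0&1&0\\
r_1&0&1&1&0&0&0\\
r_2&0&0&1&1&0&0\\
r_3&1&0&0&1&0&0\\ \hline
R_\tau&1&1&1&1&1&1\\
R\setminus R_\tau&0&0&0&0&1&1
\end{array}
\label{eq:gadget}
\end{equation}
For vertical $\tau$, exchange the roles of rows and columns throughout. A row
of one gadget has entry $0$ in every column of another gadget. The upper left
$4\times4$ submatrix of \eqref{eq:gadget} is the \emph{block} of $\tau$.

\subsection{Tight-budget normal form}

For horizontal $\tau$ and $S\subseteq R_\tau$, define the rectangles
\begin{equation}
\begin{aligned}
Q_0&=(\{r_0\}\cup S)\times(\{c_0,c_1\}\cup C_\tau),&
Q_1&=(\{r_1\}\cup(R_\tau\setminus S))\times\{c_1,c_2\},\\
Q_2&=(\{r_2\}\cup S)\times\{c_2,c_3\},&
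Q_3&=(\{r_3\}\cup(R_\tau\setminus S))\times\{c_3,c_0\}.
\end{aligned}
\label{eq:canonical}
\end{equation}
They are pairwise disjoint. Their union consists of $S\times C_\tau$ and all
$1$-entries in the rows and columns of the gadget. Call them the
\emph{canonical rectangles} for the choice $S$. Define these symmetrically for
vertical templates.

\begin{lemma}[Tight-budget normal form]
\label{lem:normal}
Every partition of $M_{\mathcal T}$ has at least $4|\mathcal T|$ rectangles.
Taking canonical rectangles is a bijection from the tilings to the partitions
with exactly $4|\mathcal T|$ rectangles.
\end{lemma}

\begin{proof}
Say that a rectangle \emph{belongs to} $\tau$ if it contains a cell of the
block of $\tau$. Such a rectangle has a row and a column of this gadget, so it
has no row or column of any other gadget. In particular, it belongs to only one
template. A block has eight ones, two in each row and column, and no
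$2\times2$ all-ones submatrix. A rectangle therefore contains at most two of
its cells. So at least four rectangles belong to each template, which proves
the lower bound.

Consider a partition with exactly $4|\mathcal T|$ rectangles. Then every
rectangle belongs to a template, each template has four rectangles, and each of
these contains two cells of its block. Moreover, the rows and columns of a
gadget are used only by its own four rectangles.

Fix $\tau$, and assume by symmetry that it is horizontal. Join two ones of its
block if they share a row or a column. This gives a cycle of length eight, and
the four rectangles form a perfect matching of it. There are two such
matchings: either all four pairs lie in rows, or all four lie in columns.

Suppose that they lie in columns. Then every rectangle using $r_0$ also uses
$r_1$ or $r_3$, and both of these rows vanish on $C$. So no rectangle covers
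the cell $(r_0,c)$ for $c\in C_\tau$. This is impossible, because
$C_\tau\ne\varnothing$.

Hence the pairs lie in rows. Each $r_i$ is used by a single rectangle $Q_i$,
whose column set must be the entire support of $r_i$. A row
$x\in R\setminus R_\tau$ lies in no $Q_i$. For $x\in R_\tau$ and every $i$, the
cell $(x,c_i)$ lies in exactly one of $Q_{i-1}$ and $Q_i$. Thus $x$ lies either
in exactly $Q_0$ and $Q_2$, or in exactly $Q_1$ and $Q_3$. The four rectangles
are therefore canonical for the set $S_\tau$ of rows in $R$ used by $Q_0$.
Since the partition covers $R\times C$ exactly once, these choices form a
tiling.

Conversely, the canonical rectangles of a tiling cover every $1$-entry exactly
once. They determine the tiling, because $Q_0$ determines $S_\tau$.
\end{proof}

\subsection{Construction}

Apply Lemma~\ref{lem:banks} to the given read system. Until the end of the next
subsection, $\Gamma$ and $g$ refer to the resulting system. Let $R$ be its set
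of tests.

\paragraph{Columns.}
The set $C$ has a \emph{gate column} $\mathsf g_v$ for every gate $v$, a
\emph{wire column} $\mathsf w_{uv}$ for every wire $uv$, and a \emph{memory
column} $\mathsf m_{h,j}$ for every data input $(h,j)$. Thus $|C|\le4g$.

\paragraph{Word templates.}
For every $h\in[d]$ and $a\in[p]$, create a vertical template $\tau=(h,a)$ with
\[
  R_\tau=\{D: D\text{ has address $a$ at port $h$}\},
  \qquad
  C_\tau=\{\mathsf m_{h,j}:j\in[q]\}.
\]
The set $R_\tau$ is nonempty by Lemma~\ref{lem:banks}(i). The choices of these
templates correspond bijectively to tuples $(X^1,\dots,X^d)$: put
$X^h_{a,j}=1$ if and only if $(h,a)$ chooses $\mathsf m_{h,j}$.

\paragraph{Gate templates.}
A \emph{state} of an input gate $v$ is a bit $\beta$, and
$\val(v,\beta)=\beta$. A \emph{state} of any other gate $v$ is an assignment
$\beta$ of bits to its predecessors, and $\val(v,\beta)$ is the bit that $v$
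computes from it. For each gate $v$ and state $\beta$, create a horizontal
template $\tau=(v,\beta)$. Its set $C_\tau$ consists of
\begin{itemize}
\item the column $\mathsf g_v$;
\item the columns $\mathsf w_{vu}$ of all outgoing wires, if $\val(v,\beta)=1$;
\item the column $\mathsf w_{uv}$ of each incoming wire with $\beta(u)=0$; and
\item the column $\mathsf m_{h,j}$, if $v$ is the data input $(h,j)$ and
  $\beta=0$.
\end{itemize}
We put $R_\tau=R$, with two exceptions. If $v$ is a program input, then
$R_\tau$ is the set of tests that assign $\beta$ to $v$. If $v$ is the output
gate and $\val(v,\beta)=0$, then $R_\tau=\varnothing$.

Every gate has two or four states, so $2g\le|\mathcal T|\le4g+dp$. Set
\[
  M:=M_{\mathcal T},\qquad k:=4|\mathcal T|.
\]

\subsection{The equality test and parsimony}

\begin{lemma}[Exact reading]
\label{lem:read}
Fix the choices of the word templates, encoding $(X^1,\dots,X^d)$, and fix a
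test $D=(a_1,\dots,a_d;\pi)$. If $\Gamma(X^1_{a_1},\dots,X^d_{a_d};\pi)=1$,
there is exactly one way to decide which gate templates choose $D$ so that
every cell of row $D$ is covered once. Otherwise there is none.
\end{lemma}

\begin{proof}
The cell $(D,\mathsf g_v)$ can be covered only by templates of $v$. So the gate
columns are covered once precisely when, for every gate $v$, exactly one
template $(v,\beta_v)$ chooses $D$. Assume that this holds.

Let $v$ be the data input $(h,j)$. The only word template that can cover
$(D,\mathsf m_{h,j})$ is $(h,a_h)$. This cell is therefore covered
\[
  X^h_{a_h,j}+(1-\beta_v)
\]
times, as in \eqref{eq:idea}. The count is $1$ precisely when
$\beta_v=X^h_{a_h,j}$. Similarly, the cell $(D,\mathsf w_{uv})$ is covered
\[
  \val(u,\beta_u)+(1-\beta_v(u))
\]
times, and this count is $1$ precisely when $\beta_v(u)=\val(u,\beta_u)$. The
sets $R_\tau$ force the program inputs to have the values $\pi$.

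By induction along a topological order, exactly one family of states meets
these conditions, namely the evaluation of $\Gamma$ on
$(X^1_{a_1},\dots,X^d_{a_d};\pi)$. The template of the output gate in this
family may choose $D$ if and only if the output is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
A horizontal template decides independently for each permitted row whether to
choose it. By Lemma~\ref{lem:read}, a choice of the word templates therefore
extends to a tiling exactly when it encodes a bank solution, and the extension
is unique. By Lemma~\ref{lem:banks}, bank solutions correspond to solutions of
the original system. By Lemma~\ref{lem:normal}, $\bp(M)\ge k$ and tilings
correspond to partitions into $k$ rectangles.

The matrix has $m+p+k$ rows, where $m$ is the original number of tests. It has
$|C|+k\le4g+k\le2k$ columns. Finally, $k\le16g+4dp$, and
Lemma~\ref{lem:banks} increased $g$ only by a constant factor.
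\end{proof}

\subsection{Running-time and kernel lower bounds}

Lemma~\ref{lem:cnf} and Theorem~\ref{thm:reduction} turn a CNF formula on a
$p\times q$ matrix of variables, with at most $d$ rows per clause, into an
equivalent instance of polynomial size with
\begin{equation}
  k=O(d(p+q)).
  \label{eq:parameter}
\end{equation}
When a formula does not fill the matrix, we set the unused variables to $0$ by
unit clauses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i) and (iii), take an instance of Multicolored Clique with $K$ classes of
size at most $N$, where $N\ge2$, and put $b=\lceil\log N\rceil$. We use the
standard binary encoding, as in~\cite{Molter}. Give the vertices of each class
distinct $b$-bit names, and introduce a block of $b$ variables for each class.
Add a clause forbidding each unused name, and a clause forbidding each pair of
nonadjacent vertices from different classes. This gives $O(K^2N^2)$ clauses,
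each involving at most two blocks. The satisfying assignments correspond to the
multicolored cliques.

Place $w=\lceil\sqrt{K/b}\,\rceil$ blocks in each row of the variable matrix.
Then
\[
  q=wb\le\sqrt{Kb}+b,\qquad p=\lceil K/w\rceil\le\sqrt{Kb}+1,\qquad d=2 .
\]
By \eqref{eq:parameter}, we obtain an instance of size $(KN)^{O(1)}$ with
\[
  k=O\bigl(\sqrt{K\log N}+\log N\bigr).
\]
For $K=N=\kappa$ we have $k^2=O(\kappa\log\kappa)$, which proves (i). In
general $k=O(K+\log N)$. A $2^{O(k)}n^{O(1)}$-time algorithm would therefore
solve Multicolored Clique in time $2^{O(K)}N^{O(1)}$, which proves (iii).

For (ii), a 3-CNF formula with $s$ clauses involves at most $3s$ variables.
Arrange them arbitrarily with $p=q=\lceil\sqrt{3s}\,\rceil$, and take $d=3$.
Then $k=O(\sqrt s)$, and the assumed algorithm solves 3-SAT in time
$2^{O(s^{1-\varepsilon/2})}$.

For (iv), take any CNF formula with $N$ variables and put $p=d=1$ and $q=N$.
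Then $k=O(N)$, regardless of the number and the width of the clauses. A
polynomial compression for Biclique Partition would give one for CNF-SAT
parameterized by $N$.
\end{proof}

\begin{corollary}[Approximate factorization]
Parts \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold for every
deterministic algorithm that returns $0/1$ matrices $U,V$ of inner dimension
$k$ for which $\|M-UV\|_F$ is within some finite factor of the minimum. The
product is taken over the integers, and the factor may depend on the input.
\end{corollary}

\begin{proof}
The returned error is zero if and only if $\bp(M)\le k$.
\end{proof}

The same holds for randomized algorithms under the randomized forms of the
hypotheses. The exponent $k^2\log k$ of~\cite{KPRW} is then optimal up to the
logarithmic factor.

\section{Lower bounds in the number of vertices}
\label{sec:vertices}

The instances of Section~\ref{sec:partition} have few columns, but one row per
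clause. We now reduce the number of tests as well, and then give a second
encoding of read systems that works for covers.

\begin{theorem}[Three problems on few vertices]
\label{thm:vertices}
A 3-CNF formula with $s\ge2$ clauses can be reduced in polynomial time to an
equivalent instance on $O(\sqrt s\log s)$ vertices of each of Biclique
Partition, Biclique Cover, and Edge Clique Cover. Under SH, none of these
problems has a $2^{O(n^{2-\varepsilon})}$-time algorithm for any
$\varepsilon\in(0,1)$.
\end{theorem}

\subsection{A read system with few tests}

We use the rearrangeability of the Bene\v s network~\cite{Benes,Waksman} in the
following form. Given a permutation $\theta$ of $\F^\nu$, one can compute in
time $2^{O(\nu)}$ permutations $\theta_1,\dots,\theta_{2\nu-1}$ and standard
basis vectors $e_1,\dots,e_{2\nu-1}$ such that
\begin{equation}
  \theta=\theta_1\circ\dots\circ\theta_{2\nu-1},
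  \qquad
  \theta_i(y)\in\{y,\,y+e_i\}\quad\text{for all $i$ and $y$}.
  \label{eq:benes}
\end{equation}
Routing networks are a familiar way to give a formula a regular structure; see,
for example,~\cite{PS}.

\begin{lemma}[Routing]
\label{lem:routing}
From a 3-CNF formula with $s\ge2$ clauses, one can construct in polynomial time
a read system with $d=3$ and $p,g,m=O(\sqrt s\log s)$ that has a solution if
and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
We may assume that no clause is empty. By repeating literals and clauses,
arrange that every clause has four literal occurrences and that there are
$q^2=O(s)$ occurrences in total, where $q=2^\lambda$ and $\lambda\ge2$. Index
the occurrences by $(a,j)\in\F^\lambda\times\F^\lambda$, so that the four
occurrences of a clause differ only in the last two coordinates of $j$.

Let $\theta$ be a permutation of the occurrences that has one cycle for each
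variable, consisting of the occurrences of that variable. A $0/1$ function $x$
on the occurrences comes from an assignment of the variables precisely when
$x=x\circ\theta$. Decompose $\theta$ as in \eqref{eq:benes}, with
$\nu=2\lambda$, and put $\ell=2\nu-1$.

The system stores functions $x_0,\dots,x_{\ell-1}$ on the occurrences. The word
with address $(i,a)$ is $x_i(a,\cdot)$, so $p=\ell q$. Write $x_\ell:=x_0$. We
require that
\begin{equation}
  x_i=x_{i-1}\circ\theta_i\qquad(i\in[\ell])
  \label{eq:layers}
\end{equation}
and that $x_0$ makes a literal true in every clause. For a given $x_0$, the
equations \eqref{eq:layers} can be satisfied if and only if
$x_0=x_0\circ\theta$. So the requirements can be met exactly when the formula
is satisfiable.

Write $e_i=(e',e'')$. For fixed $i$ and $a$, equation \eqref{eq:layers} says
that, for all $j$,
\[
  x_i(a,j)=
  \begin{cases}
    x_{i-1}(a,j),&\text{if }\theta_i(a,j)=(a,j),\\
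    x_{i-1}(a+e',j+e''),&\text{otherwise.}
  \end{cases}
\]
This is one test on three words. Its program consists of $e''$ and $q$ bits
that specify the cases. A circuit translates the positions of a word by $e''$
using $\lambda$ rounds of $q$ multiplexers, and performs the remaining
selections and comparisons with $O(q)$ gates.

For each $a$, one further test reads $x_0(a,\cdot)$ and checks the $q/4$
clauses stored there. Its program gives the signs of the $q$ literals, and the
check takes $O(q)$ gates. A final program bit selects between the two kinds of
test. Hence $g=O(q\log q)$ and $m=(\ell+1)q$.
\end{proof}

\subsection{Covers and labelings}

A \emph{labeling instance} consists of disjoint sets $R$ and $C$, a set $T$ of
labels, sets $A^-(y)\subseteq A^+(y)\subseteq T$ for all $y\in R\cup C$, and
disjoint sets $E_0,E_1\subseteq R\times C$. A \emph{labeling} chooses sets
$A(y)$ with $A^-(y)\subseteq A(y)\subseteq A^+(y)$ such that $A(x)\cap A(c)$ is
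empty for $(x,c)\in E_0$ and nonempty for $(x,c)\in E_1$.

The next lemma uses the standard device of covering unwanted edges by private
bicliques; compare~\cite{Orlin,CPP,CIK}.

\begin{lemma}[From labelings to covers]
\label{lem:labels}
From a labeling instance one can construct in polynomial time a $0/1$ matrix
$M$ with $O(|R|+|C|+|T|)$ rows and columns, and an integer $k$, such that
$\bc(M)\le k$ if and only if a labeling exists.
\end{lemma}

\begin{proof}
We first build a matrix $P$ with entries in $\{0,1,*\}$. Its rows are
$R\cup\{r_t:t\in T\}$ and its columns are $C\cup\{c_t:t\in T\}$.
\begin{itemize}
\item The entry $P[r_t,c_{t'}]$ is $1$ if $t=t'$, and $0$ otherwise.
\item For $x\in R$, the entry $P[x,c_t]$ is $1$ if $t\in A^-(x)$, is $0$ if
  $t\notin A^+(x)$, and is $*$ otherwise. For $c\in C$, define $P[r_t,c]$ in
  the same way from $A^-(c)$ and $A^+(c)$.
\item On $R\times C$, the entry is $0$ on $E_0$, is $1$ on $E_1$, and is $*$
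  elsewhere.
\end{itemize}
A cover of $P$ is a family of products of rows and columns that contain all
$1$-entries and no $0$-entry.

A labeling gives a cover of size $|T|$: let $Q_t$ use $r_t$, $c_t$, and all
$y$ with $t\in A(y)$. Conversely, take a cover of size at most $|T|$. No member
contains two of the cells $(r_t,c_t)$. So the members can be named $Q_t$, where
$Q_t$ is the only one using $r_t$ and the only one using $c_t$. Put
$A(y)=\{t:Q_t\text{ uses }y\}$. The entries in the second item give
$A^-(y)\subseteq A(y)\subseteq A^+(y)$. Those in the third item give the
conditions for $E_0$ and $E_1$.

To obtain $M$, replace every $*$ by $1$. For every row $y$ of $P$, add a new
row $y'$ and a new column $y''$. Let $Z_y$ be the set of columns in which row
$y$ of $P$ has a $*$. The new $1$-entries are those of the rectangles
\[
  F_y=\{y,y'\}\times(Z_y\cup\{y''\}),
\]
and all other new entries are $0$. A cover of $P$, together with all $F_y$,
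covers $M$. Conversely, every rectangle containing $(y',y'')$ is a subset of
$F_y$. A cover of $M$ thus has a separate rectangle for each $y$ that contains
no $1$-entry of $P$, and its other rectangles restrict to a cover of $P$. The
lemma follows with $k=|T|+(|R|+|T|)$.
\end{proof}

\subsection{Reading words in a cover}

In a cover, the equality test is expressed by disjointness. Two disjoint sets
that both meet a two-element set must contain complementary elements of it.

\begin{lemma}[Read systems as labelings]
\label{lem:cover}
From a read system one can construct in polynomial time a labeling instance
with $|R|+|C|+|T|=O(m+dp+g)$ that has a labeling if and only if the system has
a solution.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:banks}. For every gate $v$, put $T_v=\{(v,0),(v,1)\}$, and
let $T$ be the union of these sets. We say that $y$ is \emph{fixed to} $B$ if
$A^-(y)=A^+(y)=B$. Unless stated otherwise, $A^-(y)=\varnothing$ and
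$A^+(y)=T$.

The set $R$ has the following members.
\begin{itemize}
\item A \emph{gate row} for every gate $v$, fixed to $T_v$.
\item A row for every test $D$ with program $\pi$. The set $A^-(D)$ consists of
  $(v,\pi(v))$ for all program inputs $v$, and of $(o,1)$ for the output gate
  $o$.
\end{itemize}
The set $C$ has the following members.
\begin{itemize}
\item A \emph{gate column} for every gate $v$, fixed to $T_v$.
\item A \emph{rule column} for every non-input gate $v$ and each of its states
  $\beta$. It is fixed to
  $\{(u,1-\beta(u)):u\text{ a predecessor of }v\}\cup\{(v,\val(v,\beta))\}$.
\item A \emph{shadow column} $\bar D$ for every test $D$.
\item A \emph{word column} $(h,a)$ for every port $h$ and address $a$, with
  $A^+(h,a)=\bigcup_{j\in[q]}T_{(h,j)}$.
\end{itemize}
The set $E_1$ pairs every test with every gate column and every rule column. It
also pairs every gate row with every shadow column, and the gate row of each
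data input $(h,j)$ with all word columns of port $h$. The set $E_0$ pairs each
test $D=(a_1,\dots,a_d;\pi)$ with $\bar D$ and with the word columns $(h,a_h)$
for $h\in[d]$. The size bound is immediate.

Consider a labeling. The sets $A(D)$ and $A(\bar D)$ are disjoint, and both
meet every $T_v$. So $A(D)$ contains exactly one label of $T_v$, which we write
as $(v,z_D(v))$. The rule columns imply that each non-input value $z_D(v)$ is
computed correctly from its predecessors. The set $A^-(D)$ gives the correct
program and the output $1$.

The set $A(h,a)$ meets $T_{(h,j)}$, and it is disjoint from $A(D)$ for every
test with address $a$ at port $h$. At least one such test exists. Hence
$A(h,a)$ contains exactly one label of $T_{(h,j)}$, which we write as
$((h,j),1-X^h_{a,j})$, and all these tests have $z_D(h,j)=X^h_{a,j}$. Therefore
$(X^1,\dots,X^d)$ is a bank solution.

Conversely, take a bank solution, and let $z_D$ be the evaluation of the
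circuit for test $D$. Put
\[
  A(D)=\{(v,z_D(v)):v\text{ a gate}\},\qquad
  A(\bar D)=T\setminus A(D),
\]
and $A(h,a)=\{((h,j),1-X^h_{a,j}):j\in[q]\}$. These sets meet all the
conditions.
\end{proof}

\subsection{The three lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Take the system of Lemma~\ref{lem:routing}. Theorem~\ref{thm:reduction} turns
it into an instance of Biclique Partition. Lemmas~\ref{lem:cover}
and~\ref{lem:labels} turn it into an instance $(M,k)$ of Biclique Cover. Both
instances have $O(m+p+g)=O(\sqrt s\log s)$ vertices.

For Edge Clique Cover we use the standard completion; see~\cite{Orlin}. In the
bipartite graph of $M$, add one new vertex to each side and make both sides
cliques. A cover of $M$, together with the two sides, gives an edge clique
cover. Conversely, an edge clique cover contains a clique through each new
vertex. These two cliques are distinct and contain no edge between the sides,
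so the remaining cliques give a cover of $M$. The minimum size of an edge
clique cover is therefore $\bc(M)+2$.

A $2^{O(n^{2-\varepsilon})}$-time algorithm for any of the three problems would
solve 3-SAT in time $2^{O(s^{1-\varepsilon/2}\log^2s)}$, and hence in time
$2^{O(s^{1-\varepsilon/3})}$. This contradicts SH.
\end{proof}

\section{Conclusion and future directions}
\label{sec:conclusion}

Under the stated hypotheses, the optimal exponent for Biclique Partition is
quadratic in $k$, and the problem has no polynomial kernel. The exponent is
also essentially quadratic in the number of vertices, for partitions and for
both covering problems. In each case the lower bound comes from storing a table
at a cost proportional to the sum of its dimensions.

\subsection{Sharper bounds}

Our bound under $\FPT\ne\Wone$ excludes only single-exponential time. We do not
know whether this assumption suffices to exclude $2^{o(k^2)}n^{O(1)}$ time.
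Theorem~\ref{thm:vertices} leaves open whether a logarithmic factor can be
saved in the exponent $n^2$.

\subsection{Related partition problems}

Our reduction does not determine the optimal exponent for deciding whether the
binary rank equals the real rank. It also does not apply to partitions of the
edges into cliques. Two tests with the same address share many rectangles,
whereas two vertices can share at most one clique of such a partition.

\appendix

\section{A polynomial kernel when the target equals the rank}
\label{app:kernel}

The following argument uses the sparsification by low-degree polynomials of
Jansen and Pieterse~\cite{JP}.

\begin{proposition}
Given a $0/1$ matrix $M$ of real rank $k\ge1$, one can find in polynomial time
a submatrix $M'$ with at most $k(k+3)/2$ rows and at most $k(k+3)/2$ columns
such that $\bp(M)\le k$ if and only if $\bp(M')\le k$.
\end{proposition}

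\begin{proof}
Choose a set $I$ of $k$ linearly independent rows. Write every row as
$M_i=\alpha_iM_I$ with $\alpha_i\in\mathbb Q^k$, and define
\[
  f_i(t)=(\alpha_i\cdot t)(\alpha_i\cdot t-1),\qquad t\in\mathbb R^k .
\]
These polynomials have degree at most two and no constant term, so they span a
space of dimension at most $k(k+3)/2$. Those with $i\in I$ are
$t_1^2-t_1,\dots,t_k^2-t_k$, which are linearly independent. Extend them to a
basis $\{f_i:i\in J\}$ of the span.

Clearly $\bp(M_J)\le\bp(M)$. Suppose that $M_J=UV$ with $0/1$ factors of inner
dimension $k$. Then $V$ has rank $k$, so $U_iV=\alpha_iU_IV$ implies
$U_i=\alpha_iU_I$ for $i\in J$. Every column of $U_I$ is thus a zero of $f_i$
for all $i\in J$, and hence for all rows $i$. It follows that $\alpha_iU_I$ is
a $0/1$ vector for every $i$, and $(\alpha_iU_I)V=M_i$. So $\bp(M)\le k$.

The matrix $M_J$ still has rank $k$. Apply the same reduction to its columns.
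\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Benes} V.~E. Bene\v s. Optimal rearrangeable multistage connecting
networks. \emph{Bell System Tech. J.} 43, 1964.

\bibitem{BKN} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower bounds
for problems parameterized by rank-width. \emph{STACS}, 2023.

\bibitem{CIK} L.~S. Chandran, D.~Issac, and A.~Karrenbauer. On the
parameterized complexity of biclique cover and partition. \emph{IPEC}, 2016.

\bibitem{CPP} M.~Cygan, M.~Pilipczuk, and M.~Pilipczuk. Known algorithms for
Edge Clique Cover are probably optimal. \emph{SIAM J. Comput.} 45, 2016.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial
sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}
61, 2014.

\bibitem{FHRV} M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette. On the
parameterized complexity of multiple-interval graph problems. \emph{Theor.
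Comput. Sci.} 410, 2009.

\bibitem{FMPS} H.~Fleischner, E.~Mujuni, D.~Paulusma, and S.~Szeider. Covering
graphs with few complete bipartite subgraphs. \emph{Theor. Comput. Sci.} 410,
2009.

\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression
and succinct PCPs for NP. \emph{J. Comput. Syst. Sci.} 77, 2011.

\bibitem{GP} R.~L. Graham and H.~O. Pollak. On the addressing problem for loop
switching. \emph{Bell System Tech. J.} 50, 1971.

\bibitem{JP} B.~M.~P. Jansen and A.~Pieterse. Optimal sparsification for some
binary CSPs using low-degree polynomials. \emph{ACM Trans. Comput. Theory} 11,
2019.

\bibitem{JR} T.~Jiang and B.~Ravikumar. Minimal NFA problems are hard.
\emph{SIAM J. Comput.} 22, 1993.

\bibitem{KS} \L.~Kowalik and A.~Soca\l a. Tight lower bounds for list edge
coloring. \emph{SWAT}, 2018.

\bibitem{KPRW} R.~Kumar, R.~Panigrahy, A.~Rahimi, and D.~Woodruff. Faster
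algorithms for binary matrix factorization. \emph{ICML}, 2019.

\bibitem{LM} C.~Liu and B.~Meng. Lower bounds for domination-type problems
parameterized by rank-width. arXiv:2608.18854, 2026.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential
parameterized problems. \emph{SIAM J. Comput.} 47, 2018.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei,
T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{Molter} H.~Molter. Running-time lower bounds under $\FPT\ne\Wone$.
arXiv:2611.26080, 2026.

\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint,
October 2026.

\bibitem{Orlin} J.~Orlin. Contentment in graph theory: covering graphs with
cliques. \emph{Indag. Math.}, 1977.

\bibitem{PS} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic
proofs. \emph{STOC}, 1994.

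\bibitem{Shitov} Y.~Shitov. The nonnegative rank of a matrix: hard problems,
easy solutions. \emph{SIAM Rev.} 59, 2017. arXiv:1605.04000.

\bibitem{SH} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard
problems. \emph{Math. Systems Theory} 23, 1990.

\bibitem{Szeider} S.~Szeider. After ETH: the $k\times k$ Clique Hypothesis.
Preprint, 2026.

\bibitem{Waksman} A.~Waksman. A permutation network. \emph{J. ACM} 15, 1968.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by
linear programs. \emph{J. Comput. Syst. Sci.} 43, 1991.

\end{thebibliography}
\end{document}
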